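\documentclass{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\vab}[1]{\mathcal{F}_{#1}}
\newcommand{\gd}[2]{\mathrm{gd}_{#1}{#2}}
\newcommand{\cd}[2]{\mathrm{cd}_{#1}{#2}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\cze}{\mathrm{CAT}(0)}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\uZ}{\underline{\mathbb{Z}}}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Min}{Min}

\begin{document}

\title[Virtually abelian dimension of CAT(0) groups]{A short proof of the bound on the virtually abelian dimension of CAT(0) groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


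\begin{abstract}
Suppose that a group $G$ acts properly and semi-simply on a proper $n$--dimensional $\cze$ space. We give a short proof that the Bredon cohomological dimension of $G$, for the family of virtually abelian subgroups of rank at most $r$, does not exceed $n+r$. This contains theorems of Prytu{\l}a and of Huang--Prytu{\l}a. Their inductive construction is replaced by one exact sequence, which comes from the poset of commensurability classes.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a discrete group and $\mc F$ a family of subgroups. The classifying space $E_{\mc F}G$ is the universal $G$--CW--complex with stabilisers in $\mc F$. Its size is measured by the \emph{geometric dimension} $\gd{\mc F}{G}$, which is the least dimension of a model, and by the \emph{Bredon cohomological dimension} $\cd{\mc F}{G}$. By a theorem of L\"uck and Meintrup \cite[Theorem~0.1]{LuMe} the two nearly agree:
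\begin{equation}\label{eq:lume}
\cd{\mc F}{G}\leqslant \gd{\mc F}{G}\leqslant \max\{3,\cd{\mc F}{G}\}.
\end{equation}

We are concerned with the family $\vab r$ of finitely generated virtually abelian subgroups of rank at most $r$. For groups acting on $n$--dimensional $\cze$ spaces, the cases $r=0$ and $r=1$ were treated by L\"uck \cite{Lucze} and by Degrijse--Petrosyan \cite{DegPe}. Following work on abelian groups \cite{CMNP}, Prytu{\l}a \cite[Theorem~1.1]{Pry} proved that $\cd{\vab r}{G}\leqslant n+r+1$ for $0\leqslant r\leqslant n$, under a hypothesis on commensurators called condition~(C). Huang and Prytu{\l}a \cite[Theorem~7.5]{HuPr} then removed that hypothesis. The purpose of this note is to give a simpler proof of these results, in the following form.

\begin{theorem}\label{thm:intromain}
Let $X$ be a complete proper $\cze$ space of topological dimension $n$. If a group $G$ acts on $X$ properly and by semi-simple isometries, then
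\[\cd{\vab r}{G}\leqslant n+r\qquad\text{for all } r\geqslant 0.\]
\end{theorem}

The novelty lies in the proof rather than in the constant. Le\'on \'Alvarez \cite{Leon} has already obtained $n+r$ for right-angled Artin groups by inserting \cite[Proposition~7.3]{HuPr} into Prytu{\l}a's argument. He also showed that $\cd{\vab r}{\Z^n}=n+r$ for $r<n$, so the bound is sharp.

The existing proofs pass from $\vab{r-1}$ to $\vab r$ by the L\"uck--Weiermann pushout \cite{LuWe}. The family that appears in the pushout is a union of two families, which calls for a second pushout. Their intersection is handled by a comparison theorem for nested families, and this in turn needs the case of virtually abelian groups, proved by a separate induction. The same scheme is followed in \cite{JLS,FGL}, and an abstract version of it is studied in \cite{VM}. We replace all of these steps with the proposition below. Say that $H$ is \emph{virtually contained} in $A$ if $H\cap A$ has finite index in $H$.

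\begin{proposition}\label{prop:intro}
Let $G$ be any group. Suppose that for every $A\in\vab r$, every subgroup $K$ of the commensurator of $A$ has Bredon cohomological dimension at most $d$ for the family of its subgroups that are virtually contained in $A$. Then $\cd{\vab r}{G}\leqslant d+r$.
\end{proposition}

The proof rests on one observation. For $H\in \vab r$, the $H$--invariant commensurability classes that virtually contain $H$ form a poset of dimension at most $r$. This poset is a cone, because the class of $H$ is its least element. As $H$ varies, the chain complexes of these cones form a resolution of the constant module, and each term has projective dimension at most $d$. Subgroup posets have been used in Bredon cohomology before (see for instance \cite{MP}), but to our knowledge this resolution has not been applied to the present problem.

To deduce Theorem~\ref{thm:intromain} we verify the hypothesis with $d=n$, by letting the commensurator act on a space of flats. The ideas in this step are known. The space is the \emph{core} of Huang--Prytu{\l}a \cite[Section~3.3]{HuPr}, whose rank one predecessors appear in \cite{CFH,Far}. The passage from an action to a dimension bound is the nerve argument of \cite{Lucze,DegPe}. We prove both in full, so that Theorem~\ref{thm:intromain} depends only on textbook results.

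\section{Preliminaries}\label{sec:prelim}

We first fix notation for Bredon modules and then prove Proposition~\ref{prop:intro}. No geometry is involved in this section.

\subsection{Classifying spaces and Bredon cohomological dimension}\label{subsec:bredon}

References for this subsection are \cite{luckbook,Lusurv}. A \emph{family} $\mc F$ is a non-empty set of subgroups of $G$, closed under conjugation and under passing to subgroups. The classifying space $E_{\mc F}G$ is a $G$--CW--complex with stabilisers in $\mc F$ that receives a $G$--map, unique up to $G$--homotopy, from every such complex.

Let $\mc O_{\mc F}G$ be the category of transitive $G$--sets with stabilisers in $\mc F$. An \emph{$\mc O_{\mc F}G$--module} is a contravariant functor from this category to abelian groups, and exactness is tested on each object. For $L\in\mc F$, the module $\Z[-,G/L]$ sends $S$ to the free abelian group on the $G$--maps $S\to G/L$. The projective modules are the direct summands of direct sums of such modules. The dimension $\cd{\mc F}{G}$ is the projective dimension $\pd\uZ$ of the constant module $\uZ$.

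The Bredon cohomology $H^*_G(-;M)$ of $G$--CW--complexes with stabilisers in $\mc F$ is a $G$--homotopy functor. It vanishes above the dimension of the complex, and $H^*_G(E_{\mc F}G;M)=\mathrm{Ext}^*(\uZ,M)$. Finally, if $0\to C_r\to\dots\to C_0\to\uZ\to0$ is exact, then the long exact sequences for $\mathrm{Ext}$ give
\begin{equation}\label{eq:pd}
\pd\uZ\leqslant r+\max_p\,\pd C_p.
\end{equation}

\subsection{Virtually abelian stabilisers}\label{subsec:vab}

Fix $r\geqslant0$. Virtual containment is a preorder on $\vab r$. Let $P$ be the associated poset. Its elements are the commensurability classes $[H]$, and $G$ acts on it by conjugation. The stabiliser of $[H]$ is the \emph{commensurator} of $H$. If $[H]<[H']$ then $H$ has smaller rank than $H'$, so every chain $c_0<\dots<c_p$ in $P$ has $p\leqslant r$.

For a subgroup $K\subset G$ that fixes $c\in P$, define a family of subgroups of $K$ by
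\[\mc F(K,c)=\{H\subset K\mid H\in\vab r,\ [H]\leqslant c\}.\]
In this notation Proposition~\ref{prop:intro} reads as follows.

\begin{proposition}\label{prop:resolution}
If $\cd{\mc F(K,c)}{K}\leqslant d$ whenever $K\subset G$ fixes $c\in P$, then $\cd{\vab r}{G}\leqslant d+r$.
\end{proposition}

\begin{proof}
For an object $S$ of $\mc O_{\vab r}G$ consider the set
\[P(S)=\{G\text{--maps } f\colon S\to P\mid f(s)\geqslant[G_s]\text{ for all } s\in S\},\]
ordered pointwise. A morphism $u\colon S'\to S$ is surjective and satisfies $G_{s'}\subset G_{u(s')}$, so $f\mapsto fu$ is an order-preserving injection $P(S)\to P(S')$. Let $C_p(S)$ be the free abelian group on the chains $f_0<\dots<f_p$ in $P(S)$. With the simplicial boundary maps, $C_*$ is a complex of $\mc O_{\vab r}G$--modules.

Two $G$--maps on $S$ that agree at one point are equal. A basis element of $C_p(S)$ is therefore the same as a $G$--map $f$ from $S$ to the set of chains $c_0<\dots<c_p$ in $P$ such that $[G_s]\leqslant\min f(s)$ for all $s$. Call these maps \emph{admissible}. In particular $C_p=0$ for $p>r$. The poset $P(S)$ has the least element $s\mapsto[G_s]$, so its order complex is a cone. Hence the augmented complex
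\begin{equation}\label{eq:resolution}
0\to C_r\to\dots\to C_0\to\uZ\to0
\end{equation}
is exact.

Sorting admissible maps by their images gives $C_p=\bigoplus_\sigma C_\sigma$. Here $\sigma$ runs over representatives of the $G$--orbits of chains $c_0<\dots<c_p$, and $C_\sigma(S)$ is spanned by the admissible maps $S\to G\sigma$. By \eqref{eq:pd} it remains to show that $\pd C_\sigma\leqslant d$.

Let $K$ be the stabiliser of $\sigma$. It fixes $\min\sigma$, so we may put $\mc H=\mc F(K,\min\sigma)$. For a $G$--map $f\colon S\to G\sigma=G/K$, the fibre $f^{-1}(\sigma)$ is a transitive $K$--set and $S=G\times_Kf^{-1}(\sigma)$. The map $f$ is admissible precisely when this fibre has stabilisers in $\mc H$. We can thus induce an $\mc O_{\mc H}K$--module $M$ to an $\mc O_{\vab r}G$--module $IM$ by setting
\[IM(S)=\bigoplus_{f\colon S\to G\sigma\text{ admissible}}M\big(f^{-1}(\sigma)\big),\]
where $u\colon S'\to S$ acts through its restrictions $(fu)^{-1}(\sigma)\to f^{-1}(\sigma)$. The functor $I$ is exact, it commutes with direct sums, and $I\uZ=C_\sigma$.

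For $L\in\mc H$, a $G$--map $S\to G/L$ amounts to a $G$--map $f\colon S\to G/K$ together with a $K$--map $f^{-1}(\sigma)\to K/L$, and the existence of the latter forces $f$ to be admissible. Therefore $I\Z[-,K/L]=\Z[-,G/L]$, and $I$ preserves projectives. Applying $I$ to a projective resolution of $\uZ$ gives $\pd C_\sigma\leqslant\cd{\mc H}{K}\leqslant d$.
\end{proof}

\section{Bredon cohomological dimension for $\cze$ groups}\label{sec:cat0}

In this section we verify the hypothesis of Proposition~\ref{prop:resolution}. Topological dimension means covering dimension, and $\cze$ spaces are not assumed to be complete unless we say so. Besides elementary properties of convex sets in $\cze$ spaces, we use three classical facts.

\begin{enumerate}
\item[(a)] For separable metric spaces, dimension does not increase on passing to a subspace, and it is preserved by continuous open surjections with discrete fibres \cite[Theorems~1.1.2, 1.7.7 and 1.12.7]{Eng}.
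\item[(b)] A group acting by isometries on a complete $\cze$ space with a bounded orbit has a fixed point \cite[Corollary~II.2.8]{BH}.
\item[(c)] (Flat Torus Theorem \cite[Theorem~II.7.1]{BH}.) Let $A\cong\Z^k$ act properly by semi-simple isometries on a complete $\cze$ space. Let $\Min(A)$ be the closed convex set of points at which every element of $A$ attains its minimal displacement. Then $\Min(A)$ is non-empty and splits isometrically as $Z\times\R^k$, where $A$ acts trivially on $Z$ and as a lattice of translations on $\R^k$.
\end{enumerate}

The first lemma is \cite[Corollary~1]{DegPe}. Its proof is a condensed form of the argument given there and in \cite{Lucze}.

\begin{lemma}\label{lem:nerve}
Let $K$ act by isometries, with discrete orbits, on a separable $\cze$ space $Y$ of dimension at most $n$. Let $\mc H$ be the family of subgroups that fix a point of $Y$. Then $\cd{\mc H}{K}\leqslant n$.
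\end{lemma}

\begin{proof}
For $y\in Y$ choose $\varepsilon(y)>0$ such that distinct points of $Ky$ are at least $2\varepsilon(y)$ apart. In particular orbits are closed, so the distance between orbits makes $Y/K$ a separable metric space. The projection $\pi\colon Y\to Y/K$ is open, and $\dim Y/K\leqslant n$ by (a). Hence $Y/K$ has an open cover $(U_i)$ of multiplicity at most $n+1$ in which each $U_i$ lies in the image of some open ball $B(y_i,\varepsilon(y_i))$. Let $(\varphi_i)$ be a locally finite partition of unity with $\operatorname{supp}\varphi_i\subset U_i$.

For $y\in\pi^{-1}(U_i)$ let $v_i(y)$ be the unique point of $Ky_i$ at distance less than $\varepsilon(y_i)$ from $y$. The map $v_i$ is equivariant and locally constant. Let $J$ be the $n$--skeleton of the simplicial join of the $K$--sets $Ky_i$. This is a $K$--CW--complex with stabilisers in $\mc H$, and
\[y\longmapsto\sum_i\varphi_i(\pi(y))\,v_i(y)\]
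is a $K$--map $Y\to J$. It is continuous because locally it takes values in one simplex and has continuous coordinates.

Put $E=E_{\mc H}K$. For $H\in\mc H$ the fixed set $Y^H$ is non-empty and convex, hence contractible, so a $K$--map $E\to Y$ can be built cell by cell. By the universal property there is a $K$--map $J\to E$, and the composite $E\to Y\to J\to E$ is $K$--homotopic to the identity. Thus $H^q_K(E;M)$ is a retract of $H^q_K(J;M)$, which vanishes for $q>n$ and every $M$.
\end{proof}

For the rest of the section $G$ and $X$ are as in Theorem~\ref{thm:intromain}. The second lemma follows \cite[Section~3.3 and Proposition~7.3]{HuPr}.

\begin{lemma}\label{lem:flats}
Suppose that $K\subset G$ fixes $c\in P$. Then $K$ acts by isometries, with discrete orbits, on a space $Y$ isometric to a convex subset of $X$, in such a way that the subgroups with a fixed point are exactly those in $\mc F(K,c)$.
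\end{lemma}

\begin{proof}
The statement passes to subgroups of $K$, so assume that $K$ is the full stabiliser of $c$. Let $k$ be the rank of $c$, and let $\mc A$ be the set of subgroups $A\cong\Z^k$ with $[A]=c$. This set is closed under finite intersections and under conjugation by $K$, and its members lie in $K$.

\smallskip
\emph{The space.} For $A\in\mc A$, an \emph{$A$--flat} is an $A$--invariant isometric copy of $\R^k$ in $X$ on which $A$ acts as a lattice of translations. (For $k=0$ it is just a point.) An $A$--flat lies in $\Min(A)=Z\times\R^k$, because the nearest point projection onto it is $A$--equivariant and does not increase distances. It is also the convex hull of each of its $A$--orbits. So by (c) the $A$--flats are exactly the slices $\{z\}\times\R^k$.

Let $Y_A$ be the set of $A$--flats and put $Y=\bigcup_{A\in\mc A}Y_A$. Since $Y_A\cup Y_{A'}\subset Y_{A\cap A'}$, every finite subset of $Y$ lies in a single $Y_A$. Hence the Hausdorff distance is a metric on $Y$. Since $gY_A=Y_{gAg^{-1}}$, the group $K$ acts on $Y$ by isometries.

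Fix $F_0\in Y$ and $x_0\in F_0$, and send each $F\in Y$ to its point nearest to $x_0$. If $F_0\in Y_A$ and $x_0=(z_0,e_0)\in Z\times\R^k$, then this map takes $\{z\}\times\R^k$ to $(z,e_0)$. So it carries $Y_A$ isometrically onto the closed convex set $Z\times\{e_0\}$. Any two points of $Y$ lie in such a $Y_A$, and therefore the map is an isometry from $Y$ onto a convex subset of $X$.

\smallskip
\emph{Orbits and stabilisers.} Let $F\in Y_A$ and $x\in F$. Choose $R$ such that every point of $F$ is within $R$ of a point of $Ax$. As both $X$ and the action are proper, the set
\[T=\{t\in K\mid d(x,tx)\leqslant R+1\}\]
is finite. If $g\in K$ and $d(F,gF)\leqslant1$, then $gx$ is within $R+1$ of a point of $Ax$. So $g=at$ with $a\in A$ and $t\in T$, and $d(F,gF)=d(F,tF)$. Thus $d(F,gF)$ takes only finitely many values in $[0,1]$, which shows that orbits are discrete. Moreover $A\subset K_F\subset AT$, so $A$ has finite index in the stabiliser $K_F$. Hence every subgroup that fixes $F$ belongs to $\mc F(K,c)$.

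\smallskip
\emph{Fixed points.} Conversely, let $H\in\mc F(K,c)$. Then $H$ is virtually contained in the stabiliser of $F_0$, so the orbit $HF_0$ is finite. It therefore lies in some $Y_A$, which is complete and convex in $Y$. The closed convex hull of $HF_0$ in $Y$ is thus an $H$--invariant complete $\cze$ space, and $H$ fixes a point of it by (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intromain}]
Let $K\subset G$ fix $c\in P$. The proper space $X$ is separable, so the space $Y$ of Lemma~\ref{lem:flats} is a separable $\cze$ space, of dimension at most $n$ by (a). Lemma~\ref{lem:nerve} gives $\cd{\mc F(K,c)}{K}\leqslant n$. Now apply Proposition~\ref{prop:resolution} with $d=n$.
\end{proof}

\begin{remark}
The proof in \cite{Pry} needs to know that splitting off $\R^k$ lowers the dimension by $k$, in order to offset a term $2k-1$ contributed by virtually abelian groups of rank $k$. No such term arises from \eqref{eq:resolution}. This is why the estimate $\dim Y\leqslant\dim X$ is enough here.
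\end{remark}

\section{Applications}\label{sec:applications}

A proper cocompact action by isometries is semi-simple \cite[Proposition~II.6.10]{BH}. Theorem~\ref{thm:intromain} therefore covers the examples listed in \cite[Section~4]{Pry}, without any appeal to linearity: finitely generated Coxeter groups and right-angled Artin groups, graph products of finitely many finite groups, and fundamental groups of compact special cube complexes.

The virtually abelian case \cite[Proposition~1.3]{Pry}, which was an input to the earlier proofs, is now a consequence.

\begin{corollary}
If $G$ is virtually $\Z^n$ and $0\leqslant r<n$, then $\gd{\vab r}{G}\leqslant n+r$.
\end{corollary}

\begin{proof}
It is classical that $G$ acts properly and cocompactly by isometries on $\R^n$, and that $\R^n$ is then a model for $E_{\vab 0}G$. This settles the case $r=0$. If $1\leqslant r<n$ then $n+r\geqslant3$, and the claim follows from Theorem~\ref{thm:intromain} and \eqref{eq:lume}.
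\end{proof}

Proposition~\ref{prop:resolution} also applies without any curvature assumption. Hypotheses of the following kind are established for mapping class groups in \cite{JLS} and for surface braid groups in \cite{FGL}, where they are combined with the inductive scheme.

\begin{corollary}
Let $G$ be a group. Suppose that every $c\in P$ has a representative $A$ which is normal in the commensurator $G_c$ and satisfies $\gd{\vab0}{(G_c/A)}\leqslant d$. Then $\cd{\vab r}{G}\leqslant d+r$.
\end{corollary}

\begin{proof}
Let $K\subset G_c$. A subgroup of $K$ lies in $\mc F(K,c)$ exactly when its image in $G_c/A$ is finite. So a model for $E_{\vab0}(G_c/A)$ is also a model for $E_{\mc F(K,c)}K$, and Proposition~\ref{prop:resolution} applies.
\end{proof}

\end{document}
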